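\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Percolation Clusters of $d$-Dimensional Branching Brownian Motion}
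\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a branching Brownian motion in $\R^d$, $d\geq2$, we place a ball of fixed radius around every particle alive at time $t$ and study the connected components of the union. Mallein (2015) predicted that the component of the origin has radius $\sqrt2t-\frac{d+2}{2\sqrt2}\log t+O_\p(1)$. We show that this holds along each fixed ray, but that it fails for the radius itself: after centering at $\sqrt2t+\frac{d-4}{2\sqrt2}\log t$, the radius converges in law to a randomly shifted Gumbel variable. We also show that the second largest component has $t^{(d-1)(\sqrt2-1)/4+o(1)}$ particles, and that the longest edge of the minimal spanning tree of the particles is asymptotic to $\frac{d-1}{2+\sqrt2}\log t$. The proof analyzes late-branching families for connection events, as Blanchet--Zhang (2024) do for hitting events.
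\end{abstract}

\tableofcontents

\section{Introduction and main contribution}

We study the connectivity of the particle cloud of a \textit{branching Brownian motion} (BBM) in $\R^d$, $d\geq2$. The process starts from one particle at the origin. Particles move as independent standard Brownian motions, and each splits into two at rate one. We write $\cN_t$ for the set of particles at time $t$, and $X_v(s)$ for the position at time $s\leq t$ of $v\in\cN_t$ or of its ancestor. Fix $a>0$ and let
$$S_t:=\bigcup_{v\in\cN_t}B(X_v(t),a),$$
where $B(x,r)$ is the open Euclidean ball. The connected components of $S_t$ are called \textit{clusters}. The cluster containing the origin is denoted by $C_t$, and its \textit{radius} is $\rho_t:=\sup\{|x|:x\in C_t\}$. If $0\notin S_t$, we put $C_t=\emptyset$ and $\rho_t=0$.

Two different fronts appear in the literature on multi-dimensional BBM:
\begin{align}
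g_t:=\sqrt2\,t-\frac{d+2}{2\sqrt2}\log t\qquad\text{and}\qquad m_t:=\sqrt2\,t+\frac{d-4}{2\sqrt2}\log t=g_t+\frac{d-1}{\sqrt2}\log t.\label{eq:fronts}
\end{align}
G\"artner \cite{Gar} showed that a given point passes from being likely to being unlikely to lie in $S_t$ at distance $g_t+O(1)$ from the origin; see also \cite{Duc,RRR}. Blanchet and Zhang \cite{BZ} proved the counterpart for first passage times of branching random walks, by studying the genealogy of the frontier particles. The largest norm $R_t:=\max_{v\in\cN_t}|X_v(t)|$ is instead tight around $m_t$, by Mallein \cite{Mal}. Its limit law was found in \cite{KLZ}, and the extremal process in \cite{BKLMZ}, in terms of the directional derivative martingale of \cite{SBM}. Kim and Zeitouni \cite{KZ} described the configuration seen from an extremal particle and its outer envelope. Graham, Mytnik and Ryzhik \cite{GMR} recently showed that the front has arbitrarily large persistent variations between directions. The density of particles far behind both fronts was studied by \"Oz \cite{Oz}.

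Much less is known about how the particles are connected. In the introduction of \cite{Mal}, Mallein predicted from G\"artner's theorem that, for $a=1$, the radius of the percolation cluster of the origin should satisfy
\begin{align}
\rho_t=g_t+O_\p(1).\label{eq:prediction}
\end{align}
We know of no earlier proof or disproof. The local limit theorem of \cite{KZ}, which is the closest earlier result, concerns bounded neighborhoods of extremal particles. It does not say whether these neighborhoods are joined to the origin across the gap of order $\log t$ in \eqref{eq:fronts}.

In this paper, we disprove \eqref{eq:prediction} and find the correct centering and the limit law of $\rho_t$. We also obtain sharp first-order results for the remaining clusters. The next two subsections contain the statements and the ideas of the proofs.

\subsection{Statement of the main results}

For a unit vector $\theta$, let
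$$Z(\theta):=\lim_{t\to\infty}\sum_{v\in\cN_t}\big(\sqrt2t-X_v(t)\cdot\theta\big)e^{-\sqrt2(\sqrt2t-X_v(t)\cdot\theta)}.$$
By \cite{SBM}, almost surely the limit exists for almost every $\theta$, and its integral $Z$ over the unit sphere lies in $(0,\infty)$.

\begin{theorem}\label{thm:radius}
Let $d\geq2$ and $a>0$. There is a constant $\gamma=\gamma(d,a)\in(0,\infty)$ such that for every $y\in\R$,
$$\lim_{t\to\infty}\p\Big(\rho_t\leq\sqrt2\,t+\frac{d-4}{2\sqrt2}\log t+y\Big)=\E\Big[\exp\big(-\gamma Ze^{-\sqrt2y}\big)\Big].$$
In particular, $R_t-\rho_t$ is tight.
\end{theorem}

Thus, however small $a$ is, the cluster of the origin comes within $O_\p(1)$ of the maximal displacement, and \eqref{eq:prediction} is off by $\frac{d-1}{\sqrt2}\log t$. A formula for $\gamma$ is given in \eqref{eq:gamma}. The prediction becomes correct if the direction is fixed in advance.

\begin{theorem}\label{thm:ray}
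Let $d\geq2$ and $a>0$. For every fixed unit vector $\theta$,
$$\sup\{r\geq0:r\theta\in C_t\}=\sqrt2\,t-\frac{d+2}{2\sqrt2}\log t+O_\p(1).$$
\end{theorem}

We now turn to the other clusters. Let $N_t$ be the largest number of particles in a cluster other than $C_t$. Let $\Delta_t$ be the length of the longest edge of the Euclidean minimal spanning tree of the particles at time $t$. Equivalently, $S_t$ is connected exactly when $2a>\Delta_t$.

\begin{theorem}\label{thm:islands}
Let $d\geq2$ and $a>0$. As $t\to\infty$, in probability,
$$\frac{\Delta_t}{\log t}\to\kappa:=\frac{d-1}{2+\sqrt2}\qquad\text{and}\qquad\frac{\log N_t}{\log t}\to\alpha:=\frac{\kappa}{2\sqrt2}=\frac{(d-1)(\sqrt2-1)}4.$$
\end{theorem}

\begin{remark}
We use the word radius in its usual sense in percolation theory. In \cite{KZ}, Mallein's remark is quoted in connection with the largest centered ball \textit{contained} in $S_t$. That is a different quantity, for which we need only the rough bound in Lemma \ref{lem:cover}(i).
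\end{remark}

\begin{remark}
The number $2+\sqrt2$ is also the exponential decay rate for the gap between the two leading particles of a one-dimensional BBM. This rate was predicted by Brunet and Derrida \cite{BD} and proved in \cite{BBGMRR}. Our lower bounds use the scenario behind that rate, in which one particle runs ahead without branching. For independent Gaussian points, the longest edge of the minimal spanning tree was analyzed by Penrose \cite{Pen}.
\end{remark}

\subsection{Outline of the proof}

We write $A\ll B$ if $A\leq CB$ for a constant $C$ depending only on $d$, $a$, and parameters that have been fixed.

\textbf{Why the prediction fails.} Follow the farthest particle backwards in time. A subtree that left its ancestral line at time $t-k$ typically fills a ball of radius almost $\sqrt2k$ at time $t$. This consequence of G\"artner's theorem is also used in \cite{KZ}. The ancestral line moves at a bounded speed, so consecutive balls overlap once $k$ is large. When $k$ is of order $\log t$, they reach back to G\"artner's front. The farthest particle is therefore close to the end of a chain of filled balls that starts in the bulk.

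\textbf{The role of late-branching families.} Our scheme resembles that of \cite{BZ}. Frontier particles separate either very early or very late \cite{ABK}, so they come in nearly independent families. In \cite{BZ}, one conditions on the process a squared logarithm before the terminal time, counts the ancestors that can produce a frontier particle, and multiplies this count by a local estimate for the families. We do the same at every dyadic time lag $k\leq(\log t)^2$. Proposition \ref{prop:ancestors} shows that at most $e^{2\ee k}$ ancestors matter at lag $k$, and our local estimate fails with probability at most $e^{-ck}$.

\textbf{From hitting to connection.} Unlike hitting a ball, being connected to the origin is not a local event. To obtain a limit law, we must exclude long thin clusters that follow the front without joining $C_t$. The main new ingredient is Theorem \ref{thm:local}. It says that after time $k$, from \textit{any} initial configuration, a given cluster of diameter $e^{\ee k}$ very likely contains a ball of radius $k/2$. To prove it, we reveal the families shell by shell. In each shell we select the first particle, in lexicographic order, that touches the cluster found so far. The subtrees to the right of its ancestral line are unconditioned, and with probability at least $e^{-\ee k/2}/2$ they attach the particle to a large ball. There are about $e^{\ee k}/k^3$ shells, so one attempt succeeds.

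\textbf{The other clusters.} A particle at G\"artner's front that runs at speed $2+\sqrt2$ for time $y/2$ without branching gains a lead $y$. This has probability about $e^{-(2+\sqrt2)y}$, and there are about $t^{d-1}$ places to try. The largest lead is therefore $\kappa\log t$. If the runner then branches freely for time $j$, its $e^j$ descendants and the bulk close the gap at speed $2\sqrt2$. This gives the exponent $\alpha$.

\textbf{Notation.} The natural filtration is $(\cF_t)$, and $(B_t)$ is a standard Brownian motion in $\R^d$, with density $p_t$. We abbreviate ``with probability tending to one'' to \textit{whp}. We fix a tiling of $\R^d$ by congruent cubes of diameter $a/10$, called \textit{cells}, and call their centers \textit{grid points}. A particle $v\in\cN_t$ is \textit{$K$-extremal} if $|X_v(t)|\geq m_t-K$. Appendix \ref{app:notation} lists the recurring symbols.

\textbf{Outline of the paper.} Section \ref{sec:prelim} states the results that we quote and counts the ancestors of extremal particles. Section \ref{sec:radius} proves Theorems \ref{thm:radius} and \ref{thm:ray}, and Section \ref{sec:islands} proves Theorem \ref{thm:islands}. Section \ref{sec:discussion} lists questions that remain open.

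\section{Preliminary results}\label{sec:prelim}

\subsection{Useful results for the extremal behavior of BBM}

Let $u_r(t,\varrho)$ be the probability that $B(x,r)$ contains a particle at time $t$, where $|x|=\varrho$. This is nonincreasing in $\varrho$. Indeed, the distances from the particles to $x$ form a branching Bessel process, which can be coupled monotonically in its starting point.

\begin{lemma}[\cite{Gar}; see also \cite{Duc,RRR}]\label{lem:gartner}
For all $r,\eta>0$ there is $K$ such that $u_r(t,g_t-K)\geq1-\eta$ and $u_r(t,g_t+K)\leq\eta$ for all large $t$.
\end{lemma}

\begin{lemma}[\cite{Mal} and \cite{Rob}]\label{lem:max}
The family $(R_t-m_t)_{t\geq1}$ is tight. Uniformly in $t\geq1$ and $1\leq y\leq\sqrt t$,
\begin{align}
\p(R_t\geq m_t+y)&\ll ye^{-\sqrt2y},\label{eq:maxtail}\\
\p\Big(\max_{v\in\cN_t}X_v(t)\cdot e_1\geq\sqrt2t-\frac3{2\sqrt2}\log t+y\Big)&\gg e^{-\sqrt2y}.\label{eq:1dtail}
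\end{align}
\end{lemma}

For each particle at time $t-\ell$, select its descendant of largest norm at time $t$. The selected particles form the set $\Gamma_{t,\ell}$ of \textit{leaders}, which decreases as $\ell$ increases. For $u\in\cN_t$, let $\cD_u$ be the configuration $\{X_v(t)-X_u(t):v\in\cN_t\}$, rotated so that the direction of $X_u(t)$ becomes $e_1$. Configurations carry the vague topology.

\begin{lemma}[Theorem 2 and Section 1.4 of \cite{KZ}]\label{lem:KZ}
There are $c_d>0$ and a law $\nu$ on locally finite subsets of $(-\infty,0]\times\R^{d-1}$ containing the origin with the following properties.
\begin{itemize}
\item[(i)] Let $t\to\infty$ and then $\ell\to\infty$. The marked points $(|X_u(t)|-m_t,\cD_u)$, $u\in\Gamma_{t,\ell}$, above any fixed level converge in law to those of a process which, given $Z$, is Poisson with intensity $c_dZe^{-\sqrt2x}\dd x\otimes\nu$.
\item[(ii)] Under $\nu$, given the first coordinates and the underlying genealogy, the last $d-1$ coordinates of the difference of two distinct points form a nondegenerate Gaussian vector. In particular, a prescribed positive distance almost surely does not occur between two points.
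\end{itemize}
\end{lemma}

Recall that $\#\cN_t$ is geometric with mean $e^t$. We use the many-to-one formula in its spine form \cite{HR}. The expectation of a sum over $v\in\cN_t$ equals $e^t$ times an expectation in which the line of $v$ is a Brownian motion that emits independent BBMs at rate two. We also use the Gaussian bounds, valid for $t\geq1$ and $r\geq0$,
\begin{align}
\E\big[e^{\sqrt2|B_t|}\big]\ll t^{\frac{d-1}2}e^t\qquad\text{and}\qquad\p(|B_t|\geq r)\ll(1+r^2/t)^{d/2}e^{-r^2/(2t)}.\label{eq:gauss}
\end{align}
Put $n_t(y):=\#\{v\in\cN_t:|X_v(t)|\geq m_t-y\}$. The first bound and Markov's inequality give
\begin{align}
\E[n_t(y)]\ll t^{3/2}e^{\sqrt2y},\qquad y\in\R.\label{eq:firstmoment}
\end{align}

Next, consider a BBM started from finitely many ordered particles, called \textit{roots}. At each split, label the children left and right at random. Order the particles at time $k$ by their roots, and then lexicographically. The following is the BBM version of a classical decomposition of Galton--Watson trees \cite{Gei,LPP}.

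\begin{lemma}[the first particle with a given property]\label{lem:first}
Let $\mathcal P$ be a measurable set of paths on $[0,k]$. On the event that some particle has its path in $\mathcal P$, let $w$ be the first such particle. Given this event and the path of $w$, the subtrees leaving the line of $w$ to the right are born at the times of a rate-one Poisson process, and are independent BBMs started on that path.
\end{lemma}

\begin{proof}
Sum over the candidates for $w$ and apply the many-to-one formula. Given the spine, the subtrees on its left and on its right form two independent Poisson processes of rate one. Whether the spine is the first particle with a path in $\mathcal P$ depends only on its path, the left subtrees, and the trees of earlier roots.
\end{proof}

\subsection{Covering estimates}

Define the \textit{inner ball} $I_t:=B(0,g_t-11\log\log t)$. Parts (i) and (iii) below use the bootstrapping device of \cite{BZ}: produce many particles near the origin, and then let them evolve independently.

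\begin{lemma}\label{lem:cover}
(i) We have $I_t\subseteq S_t$ whp, and hence $I_t\subseteq C_t$ whp.

(ii) The constant $c_0:=\inf_{t\geq0}u_{a/4}(t,0)$ is positive.

(iii) For fixed $r>0$, we have $u_r(t,g_t+y)\ll e^{-y/7}$ uniformly in large $t$ and $y\geq0$.
\end{lemma}

\begin{proof}
(i) At time $s=3\log\log t$, whp there are at least $(\log t)^2$ particles, all in $B(0,2s)$. Since $3(2+\sqrt2)<11$, a grid point $z$ within distance $a$ of $I_t$ is within distance $g_{t-s}-K$ of each of them, for any fixed $K$ and large $t$. By Lemma \ref{lem:gartner}, the conditional probability that $B(z,a/2)$ is empty at time $t$ is at most $2^{-(\log t)^2}$. A union bound over the $O(t^d)$ grid points gives the claim.

(ii) For large $t$ this follows from Lemma \ref{lem:gartner}. For bounded $t$, use $u_{a/4}(t,0)\geq\p(|B_t|<a/4)$.

(iii) Let $\varrho=g_t+y$, $p=u_r(t,\varrho)$, and $s=s_0+2\log(1/p)$, where $s_0$ is a large constant. With probability at least $0.9$, there are at least $e^{s/2}\geq1/p$ particles at time $s$, all in $B(0,2s)$. If $\varrho\geq2s$, monotonicity gives $u_r(t+s,\varrho-2s)\geq0.9(1-e^{-1})>1/2$. Lemma \ref{lem:gartner} then gives $\varrho-2s\leq g_t+\sqrt2s+K$, an inequality that is trivial if $\varrho<2s$. Hence $y\leq7\log(1/p)+O(1)$.
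\end{proof}

\subsection{The number of ancestors of extremal particles}

We first remove the factor $t^{3/2}$ from \eqref{eq:firstmoment}, at a small cost in the exponential rate.

\begin{lemma}\label{lem:count}
For $\beta\in(0,1)$ there is $y_0$ such that for all large $t$ and all $y\geq y_0$,
$$\p\big(n_t(y)>e^{(\sqrt2+\beta)y}\big)\leq e^{-\beta y/2}.$$
\end{lemma}

\begin{proof}
For $y\geq(\log t)^2$, use \eqref{eq:firstmoment}. Otherwise let $s=y^3$, so that $m_{t+s}=m_t+\sqrt2s+o(1)$. Consider a particle counted by $n_t(y)$, and apply \eqref{eq:1dtail} in its own direction. It has a descendant of norm at least $m_{t+s}+\beta y/2$ at time $t+s$ with probability $\gg s^{-3/2}e^{-\sqrt2(1+\beta/2)y}$. For large $y$, this probability exceeds $e^{-(\sqrt2+\beta)y}$. By independence and \eqref{eq:maxtail},
$$(1-e^{-1})\,\p\big(n_t(y)>e^{(\sqrt2+\beta)y}\big)\leq\p(R_{t+s}\geq m_{t+s}+\beta y/2)\ll ye^{-\beta y/\sqrt2}.$$
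The claim follows if $y_0$ is large.
\end{proof}

The next result plays the role that the bound on the production number plays in \cite{BZ}.

\begin{proposition}[ancestors at lag $k$]\label{prop:ancestors}
Fix $K>0$ and $\ee\in(0,1/2)$, and let
$$\cA_k:=\{X_v(t-k):v\in\cN_{t-k},\ |X_v(t-k)|\geq m_{t-k}-\ee k\}.$$
There are $c',k_1>0$ such that for large $t$ and $k_1\leq k\leq(\log t)^2$, the following hold with probability at least $1-e^{-c'k}$. The set $\cA_k$ has at most $e^{2\ee k}$ points, and every $K$-extremal particle $u\in\cN_t$ satisfies $X_u(t-k)\in\cA_k$ and $|X_u(t)-X_u(t-k)|\leq3k$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:count}, outside an event of probability exponentially small in $k$, we have $n_{t-k}(y)\leq e^{(\sqrt2+\ee/6)y}$ for all $y\in\ee k+\{0,1,2,\dots\}$. This bounds $\#\cA_k$. Condition on $\cF_{t-k}$ and suppose that these bounds hold.

A particle with norm in $[m_{t-k}-y,m_{t-k}-y+1)$ has a $K$-extremal descendant only if some descendant moves by at least $\sqrt2k+y-K-2$. For $y\geq\ee k$ and $k$ large, \eqref{eq:gauss} bounds the probability of this by
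$$e^k\,\p\big(|B_k|\geq\sqrt2k+y-K-2\big)\leq e^{-(\sqrt2+\ee/3)y}.$$
Summing over $y$, a $K$-extremal particle descends from outside $\cA_k$ with probability $\ll e^{-\ee^2k/6}$. Finally, a descendant of $\cA_k$ moves by more than $3k$ with probability at most $e^{2\ee k+k}\,\p(|B_k|>3k)\ll e^{-k}$.
\end{proof}

\section{Proof of the asymptotics of the radius}\label{sec:radius}

\subsection{Reducing the proof to a local statement}

\subsubsection{The key conditioning step}

At any given time, call a point $x$ \textit{$k$-anchored} if it lies in a cluster that contains a ball of radius $k/2$ centered within distance $k^2$ of $x$. In the next theorem, $S_k$ refers to a BBM with an arbitrary initial configuration.

\begin{theorem}[local connection estimate]\label{thm:local}
There is $c=c(d,a)\in(0,1]$ with the following property. Let $\ee\in(0,1)$ and let $k$ be large in terms of $d,a,\ee$. For every finite initial configuration and every $z\in\R^d$, the following hold at time $k$ with probability at least $1-e^{-ck}$.
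\begin{itemize}
\item[(a)] If $z\in S_k$, then $B(z,k/10)$ contains a $k$-anchored point.
\item[(b)] If $z\in S_k$ and the cluster of $z$ is not contained in $B(z,e^{\ee k})$, then this cluster contains a $k$-anchored point of $B(z,2e^{\ee k})$.
\end{itemize}
\end{theorem}

We postpone the proof to Section \ref{sec:local}. Since the initial configuration is arbitrary, the theorem applies conditionally on $\cF_{t-k}$ for every $k$. This lets us join the scales together.

\begin{proposition}[joining the scales]\label{prop:chain}
Let $\ee=c/(2d+4)$ and let $k_0$ be a sufficiently large power of two. For each power of two $k\in[k_0,(\log t)^2]$, let $\cA_k$ be an $\cF_{t-k}$-measurable set of at most $e^{2\ee k}$ points. Outside an event of probability $O(e^{-ck_0/2})+o(1)$ as $t\to\infty$, every $x\in S_t$ with $\dist(x,\cA_k)\leq3k$ for all these $k$ satisfies:
\begin{itemize}
\item[(i)] $\dist(x,C_t)\leq k_0$;
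\item[(ii)] if the cluster of $x$ is not contained in $B(x,2e^{\ee k_0})$, then $x\in C_t$.
\end{itemize}
\end{proposition}

\begin{proof}
For each $k$, condition on $\cF_{t-k}$ and apply Theorem \ref{thm:local} to all grid points within distance $5e^{\ee k}$ of $\cA_k$. There are $\ll e^{(d+2)\ee k}=e^{ck/2}$ of them, so the total failure probability is $\ll e^{-ck_0/2}$. By Lemmas \ref{lem:max} and \ref{lem:cover}, we may also assume that
\begin{align}
I_t\subseteq C_t\subseteq S_t\subseteq B(0,m_t+\log t).\label{eq:sandwich}
\end{align}

We claim that a cluster equals $C_t$ if it contains a ball of radius $k/2$ centered within $3e^{\ee k}$ of $x$. We argue by downward induction on $k$. For the largest $k$, such a ball meets $I_t$, since the radii of the two balls in \eqref{eq:sandwich} differ by $O(\log t)$.

For smaller $k$, let $z$ be a grid point nearest to the center of the ball. Then $z\in S_t$ and $\dist(z,\cA_{2k})\leq3e^{\ee k}+a+6k\leq5e^{2\ee k}$. By (a) at scale $2k$, there is a $2k$-anchored point in $B(z,k/5)$. This point lies in our ball. The cluster therefore contains a ball of radius $k$ whose center is within $3e^{\ee k}+a+k/5+4k^2\leq3e^{2\ee k}$ of $x$. The induction hypothesis now proves the claim.

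Finally, choose a particle whose ball contains $x$, and a grid point $z$ in the same ball. Then $x$ and $z$ lie in one cluster and $|x-z|<2a$. Apply (a) and (b) at $z$ with $k=k_0$. By the claim, the anchored points that they provide lie in $C_t$. This gives (i) and (ii), respectively.
\end{proof}

Take for $\cA_k$ the set in Proposition \ref{prop:ancestors}, replaced by the empty set when it has more than $e^{2\ee k}$ points. The two propositions then yield the following.

\begin{corollary}\label{cor:tips}
For all $K,\eta>0$ there is $M_0$ such that the following holds with probability at least $1-\eta$ for large $t$. Every $K$-extremal particle is within distance $M_0$ of $C_t$, and it belongs to $C_t$ if its cluster has diameter larger than $M_0$.
\end{corollary}

\subsubsection{Proof of Theorems \ref{thm:radius} and \ref{thm:ray}}

\begin{proof}[Proof of Theorem \ref{thm:radius}]
We have $\rho_t\leq R_t+a$. Lemma \ref{lem:max} and Corollary \ref{cor:tips}, applied to the farthest particle, therefore show that $\rho_t-m_t$ and $R_t-\rho_t$ are tight.

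For a locally finite configuration $\cD$, join two points if their distance is less than $2a$. Let $H(\cD)$ be the supremum of $p\cdot e_1$ over the points $p$ in unbounded components. For $L<M$, let
$$H_{L,M}(\cD):=\max\{p\cdot e_1:p\in\cD,\ |p|<L,\ p\text{ is connected to a point of norm larger than }M\}.$$
Empty suprema equal $-\infty$. Letting $M\to\infty$ and then $L\to\infty$, we have $H_{L,M}\to H$ pointwise. The function $H_{L,M}$ depends on a bounded region only. It is continuous at each configuration that has no pair of points at distance $2a$ and no point of norm $L$ or $M$. By Lemma \ref{lem:KZ}(ii), this covers $\nu$-almost every configuration. Define
$$F(y):=\big\{\exists\,u\in\Gamma_{t,\ell}:\ |X_u(t)|-m_t+H_{L,M}(\cD_u)>y\big\}.$$
Lemma \ref{lem:KZ}(i) shows that, as $t\to\infty$ and then $\ell\to\infty$,
\begin{align}
\p(F(y)^{\mathrm c})\to\E\bigg[\exp\Big(-\frac{c_d}{\sqrt2}Ze^{-\sqrt2y}\int e^{\sqrt2H_{L,M}}\dd\nu\Big)\bigg].\label{eq:Flimit}
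\end{align}

Fix $y\in\R$ and $\eta\in(0,1)$. Let $K=|y|+2$, and take $M_0$ from Corollary \ref{cor:tips}. Let $q_\ell$ be the number of $K$-extremal particles in $\Gamma_{t,\ell}$. For $\ell\geq\ell_0$ and any integer $Q$, monotonicity gives
$$\p(q_\ell\neq q_{\ell_0})\leq\p(q_{\ell_0}>Q)+\E[q_{\ell_0}\wedge Q]-\E[q_\ell\wedge Q].$$
By Lemma \ref{lem:KZ}(i), we can choose $Q$ and then $\ell_0$ so that this is at most $\eta$ for each $\ell\geq\ell_0$ and all large $t$. We enlarge $\ell_0$ so that the conclusion of Proposition \ref{prop:ancestors} holds at $k=\ell_0$ with probability at least $1-\eta$. On these two events, every $K$-extremal particle is within $6\ell_0$ of the leader of its family in $\Gamma_{t,\ell_0}$, and this leader belongs to $\Gamma_{t,\ell}$.

Let $L>6\ell_0$, $M>L+M_0$, and $\ell\geq\ell_0$. We claim that for large $t$, outside an event of probability at most $3\eta$,
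\begin{align}
F(y+\eta)\subseteq\{\rho_t>m_t+a+y\}\subseteq F(y-\eta).\label{eq:inclusions}
\end{align}
The middle event says that some particle of $C_t$ has norm larger than $m_t+y$. If $|X_u(t)|\geq t$ and $v$ corresponds to a point $p\in\cD_u$ with $|p|<L$, then
$$|X_v(t)|=|X_u(t)|+p\cdot e_1+O(L^2/t).$$
On $F(y+\eta)$, this gives a particle of norm larger than $m_t+y$ whose cluster has diameter larger than $M-L$. That particle lies in $C_t$ by Corollary \ref{cor:tips}. Conversely, a particle of $C_t$ with norm larger than $m_t+y$ is within $L$ of some $u\in\Gamma_{t,\ell}$. It is connected to the origin, and hence to a particle more than $M$ away from $u$. So $F(y-\eta)$ occurs, and \eqref{eq:inclusions} is proved.

Combine \eqref{eq:Flimit} and \eqref{eq:inclusions}. Let $t,\ell,M,L\to\infty$ in this order, and then let $\eta\to0$. Since $H_{L,M}\leq0$ under $\nu$, bounded convergence gives the stated limit with
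\begin{align}
\gamma=\frac{c_d}{\sqrt2}\,e^{\sqrt2a}\int e^{\sqrt2H}\dd\nu<\infty.\label{eq:gamma}
\end{align}
Tightness of $\rho_t-m_t$ forces $\gamma>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ray}]
If $r\theta\in S_t$ for some $r\geq g_t+K$, then one of the balls $B((g_t+K+n)\theta,a+1)$, $n=0,1,\dots$, contains a particle. By Lemma \ref{lem:cover}(iii), this has probability $\ll e^{-K/7}$.

For the lower bound, let $x=(g_t-K)\theta$ and apply Proposition \ref{prop:chain} with $\cA_k=\{x\}$. Given $k_0$, apply Lemma \ref{lem:gartner} with $r=a/2$ to the boundedly many grid points near $x$. It shows that $B(x,k_0+1)\subseteq S_t$ with probability as close to one as we wish, provided that $K$ and $t$ are large. Part (i) of the proposition then gives $x\in C_t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}\label{sec:local}

\subsubsection{Flooded points and tame paths}

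Let $Y$ be the initial configuration, counted with multiplicity, and put $\mu(x):=\sum_{y\in Y}p_k(x-y)$. The particles at time $k$ have intensity $e^k\mu$. Call $x$ \textit{flooded} if $\mu(x)\geq e^k$. Since $Y$ is arbitrary, particles may reach a non-flooded point at very high speed. We will see that they then pass through a flooded point shortly before time $k$.

Fix $\ee\in(0,1]$ and let $A:=64d(d+5)$. Two small constants $\delta\leq1/(1600A)$ and $\delta'\leq1/2$, with $(1-\delta)/\delta'$ an integer, will be chosen in Lemma \ref{lem:tame}. They depend only on $d,a,\ee$.

For a path $\xi$ on $[0,k]$, write $\zeta(i):=\xi(k-i)$ for its reversal and $V:=|\xi(k)-\xi(0)|/k$ for its speed. If $V^2\delta\leq A$, we call the path \textit{slow} and put $i_0:=\delta k$. Otherwise we call it \textit{fast} and put $i_0:=2^{-n}\delta k$, where $n\geq0$ is the integer for which $Ak<V^2i_0\leq2Ak$. In both cases,
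\begin{align}
i_0\leq\delta k\qquad\text{and}\qquad V^2i_0\leq2Ak.\label{eq:i0}
\end{align}
Let $\sigma_0=0$, and let $\sigma_l$ be the first time after $\sigma_{l-1}$ at which $\zeta$ is at distance $a/4$ from $\zeta(\sigma_{l-1})$. Recall $c_0$ from Lemma \ref{lem:cover}. The path is \textit{tame} if it satisfies the following:
\begin{itemize}
\item[(T1)] $|\zeta(i_0)-\zeta(0)|\leq2\sqrt{Aki_0}$;
\item[(T2)] $\prod_{l\geq1:\,\sigma_l\leq i_0}\big(1-e^{-c_0(\sigma_l-\sigma_{l-1})}\big)\geq e^{-\ee k/2}$;
\item[(T3)] if it is slow, then $|\zeta(i)-\zeta(i')|\leq\delta k/2$ whenever $|i-i'|\leq\delta'k$;
\item[(T4)] if it is fast, then $\zeta(i_0)$ is flooded.
\end{itemize}
For fixed $Y$, tameness depends on the path alone. By (T1) and \eqref{eq:i0}, a tame path satisfies
\begin{align}
|\zeta(i_0)-\zeta(0)|\leq\min\{k/20,\,3Ak/V\}.\label{eq:close}
\end{align}

\subsubsection{Excluding unlikely events}

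The next two lemmas hold for large $k$, uniformly in $Y$ and $z$.

\begin{lemma}[flooded points are anchored]\label{lem:flood}
With probability at least $1-e^{-k}$, every flooded point of $B(z,2e^k)$ is $k$-anchored at time $k$.
\end{lemma}

\begin{proof}
Follow one line of descent from each root. This shows that a cell $Q$ is empty at time $k$ with probability at most $\exp(-\int_Q\mu)$. Hence, with the required probability, every cell in $B(z,3e^k)$ on which $\mu\geq e^{k/2}$ is occupied.

The function $\log\mu(x)+|x|^2/(2k)$ is the logarithm of a sum of exponentials of affine functions, so it is convex. For a flooded point $x$ and $\mathbf g=\nabla\log\mu(x)$, it follows that
$$\log\mu(x+x')\geq k+\mathbf g\cdot x'-\frac{|x'|^2}{2k},\qquad x'\in\R^d.$$
Choose a unit vector $\mathbf e$ with $\mathbf g=|\mathbf g|\mathbf e$. Then $\mu\geq e^{k/2}$ on the closed ball with center $x+k\mathbf e/2$ and radius $k/2$, and this ball contains $x$. The $a$-neighborhood of each point of the ball contains a cell that lies inside the ball. So the ball is contained in $S_k$.
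\end{proof}

\begin{lemma}[the remaining particles are tame]\label{lem:tame}
One can choose $\delta$ and $\delta'$ so that, with probability at least $1-e^{-k}$, every particle located at a non-flooded point of $B(z,e^k)$ at time $k$ has a tame path.
\end{lemma}

\begin{proof}
By the many-to-one formula, the expected number of exceptions is
\begin{align}
e^k\sum_{y\in Y}\int_{B(z,e^k)}p_k(x-y)\mathbf 1_{\{\mu(x)<e^k\}}\,\p(\text{not tame}\mid\xi(0)=y,\ \xi(k)=x)\dd x.\label{eq:exceptions}
\end{align}
Under the conditioning, $\zeta(i)=x+\frac ik(y-x)+b(i)$, where $b$ is a standard Brownian bridge of length $k$. An event whose conditional probability is $\ll e^{-(d+4)k}$, uniformly in $x$ and $y$, contributes $\ll e^{-2k}$ to \eqref{eq:exceptions}. We call such an event negligible.

\textit{Condition (T1).} The event
\begin{align}
|b(i_0)|\leq\tfrac14\sqrt{Aki_0}\label{eq:bridge}
\end{align}
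fails with probability at most $2de^{-Ak/(32d)}$, which is negligible. Since $Vi_0\leq\sqrt{2Aki_0}$, it implies (T1).

\textit{Condition (T2).} Suppose first that $\zeta$ is a standard Brownian motion. The increments $\tau_l=\sigma_l-\sigma_{l-1}$ are then i.i.d.\ and have negative moments of all orders. Let $q=4(A+d+6)/\ee$. By dominated convergence, there is $\lambda>0$ such that
$$\E\big[(1-e^{-c_0\tau_1})^{-q}e^{-\lambda\tau_1}\big]\leq1.$$
Choose $\delta\leq1/\lambda$. The partial products of the variables $(1-e^{-c_0\tau_l})^{-q}e^{-\lambda\tau_l}$ form a nonnegative supermartingale. By the maximal inequality, (T2) fails with probability at most $e^{\lambda\delta k-q\ee k/2}\leq e^{-2(A+d+5)k}$.

On $[0,i_0]$, the actual law of $\zeta$ has density at most $2^{d/2}$ with respect to a Brownian motion with a drift of size $V$. By Girsanov's formula and the Cauchy--Schwarz inequality, the actual failure probability is at most $2^{d/2}e^{V^2i_0/2}e^{-(A+d+5)k}$. This is negligible by \eqref{eq:i0}.

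\textit{Condition (T3).} For a slow path, the drift over time $\delta'k$ is at most $\sqrt{A/\delta}\,\delta'k$, which is at most $\delta k/4$ for small $\delta'$. The bridge oscillates by more than $\delta k/4$ on some interval of length $\delta'k$ with probability at most $C(\delta')e^{-c_1\delta^2k/\delta'}$, where $c_1>0$ depends only on $d$. This is negligible for small $\delta'$.

\textit{Condition (T4).} Consider a fast path satisfying \eqref{eq:bridge}, and put $x'=\zeta(i_0)$. Then $x'\in B(z,2e^k)$. Since $\sqrt{Aki_0}<Vi_0$, we have
$$\frac{Vk}2\leq|x'-y|\leq Vk-\frac34Vi_0.$$
As $|x-y|=Vk$, it follows that
$$p_k(x-y)\leq e^{-3V^2i_0/8}p_k(x'-y)\leq e^{-3Ak/8}p_k(x'-y).$$
Split \eqref{eq:exceptions} according to the integer $n$ in the definition of $i_0$. For fixed $y$, $n$, and $b$, the map $x\mapsto x'$ is affine with Jacobian at least $2^{-d}$. Moreover, $x'$ and $y$ determine $V$ up to a factor of two, so they are compatible with at most three values of $n$. After this change of variables, the paths that violate (T4) contribute at most
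$$3\cdot2^de^{k-3Ak/8}\int_{B(z,2e^k)}\mu(x')\mathbf 1_{\{\mu(x')<e^k\}}\dd x'\ll e^{(d+2)k-3Ak/8}\ll e^{-2k}.$$
Markov's inequality finishes the proof.
\end{proof}

\subsubsection{Linking a tame particle to a large ball}

Let $w$ be a particle with a given tame path, and suppose that its right subtrees have the law described in Lemma \ref{lem:first}. A subtree born at time $k-i$ starts at $\zeta(i)$ and runs for time $i$. We call $i$ its \textit{age}. Define two events:
\begin{itemize}
\item $E^{\rm near}_w$: for each $l\geq1$ with $\sigma_l\leq i_0$, some right subtree of age $i\in(\sigma_{l-1},\sigma_l)$ has a particle in $B(\zeta(i),a/4)$ at time $k$.
\item $E^{\rm far}_w$: if the path is slow, divide $[\delta k,k]$ into intervals of length $\delta'k$, and require that each contain the age $i$ of a right subtree whose balls cover $B(\zeta(i),i)$ at time $k$. If the path is fast, this is the sure event.
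\end{itemize}

\begin{lemma}[linking]\label{lem:link}
For large $k$, these events are independent, and
$$\p(E_w^{\rm near})\geq e^{-\ee k/2},\qquad\p(E_w^{\rm far})\geq1-e^{-\delta'k/3}.$$
On $E_w^{\rm near}$, the points $\zeta(0)$ and $\zeta(i_0)$ lie in the same cluster. If the path is slow and $E_w^{\rm far}$ occurs, then $\zeta(i_0)$ is $k$-anchored.
\end{lemma}

\begin{proof}
The events involve disjoint ranges of ages, so they are independent. The first bound follows from Lemma \ref{lem:cover}(ii), Poisson thinning, and (T2). The particle provided for the index $l$ is at distance less than $a/2$ from $\zeta(\sigma_{l-1})$. Its ball therefore covers $\zeta$ on $[\sigma_{l-1},\sigma_{l+1}\wedge i_0]$. Together with the ball of $w$, these balls cover the connected set $\zeta([0,i_0])$.

By Lemma \ref{lem:cover}(i), a subtree of age $i\geq\delta k$ covers $B(\zeta(i),i)$ with probability at least $1/2$. So $E_w^{\rm far}$ fails with probability at most $e^{-\delta'k/2}/\delta'$. By (T3), each ball provided by this event contains the image under $\zeta$ of the corresponding interval. These balls thus lie in one cluster, which contains $\zeta(i_0)=\zeta(\delta k)$. The last ball has radius at least $k/2$, and its center is within $k/\delta'\leq k^2$ of $\zeta(i_0)$.
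\end{proof}

\subsubsection{Combining the estimates}

Let $G$ be the intersection of the events in Lemmas \ref{lem:flood} and \ref{lem:tame}, so that $\p(G^{\mathrm c})\leq2e^{-k}$.

\textit{Proof of (a).} Here we use the definitions above with $\ee=1$, so that $\delta'$ depends only on $d$ and $a$. Suppose that $G$ occurs and that $B(z,a)$ contains a particle. If its position is flooded, it is $k$-anchored. Otherwise it is tame. In that case, let $w$ be the first particle with a tame path ending in $B(z,a)$. By \eqref{eq:close}, $\zeta(i_0)\in B(z,k/10)$. This point is $k$-anchored on $G\cap E_w^{\rm far}$, by (T4) in the fast case and by Lemma \ref{lem:link} in the slow case. By Lemmas \ref{lem:first} and \ref{lem:link}, (a) fails with probability at most $2e^{-k}+e^{-\delta'k/3}$.

\textit{Proof of (b).} Now we use the definitions with the given $\ee$. Put $M=e^{\ee k}$, and call a particle \textit{nearby} if it lies in $B(z,M+a)$ at time $k$. For $n\geq0$, let $Y_n$ be the set of roots in $B(z,3nk^3)$. Let $\cK_n$ be the component of $z$ in the union of $\{z\}$ and the balls of the nearby particles with roots in $Y_n$. Define $\cK$ in the same way, using all roots.

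Let $E_n$ be the following event. Some nearby tame particle with root in $Y_{n+1}\setminus Y_n$ has a ball that meets $\cK_n$, and $E_w^{\rm near}\cap E_w^{\rm far}$ fails for the first such particle $w$. The set $\cK_n$ and the events $E_0,\dots,E_{n-1}$ are determined by the trees of $Y_n$, which are independent of the trees of $Y_{n+1}\setminus Y_n$. Lemmas \ref{lem:first} and \ref{lem:link} give
$$\p(E_n\mid\text{the trees of }Y_n)\leq1-\tfrac12e^{-\ee k/2}.$$
With $n_*=\lfloor M/(4k^3)\rfloor$, we conclude that for large $k$,
\begin{align}
\p\Big(\bigcap_{n<n_*}E_n\Big)\leq\exp\big(-\tfrac12n_*e^{-\ee k/2}\big)\leq e^{-k}.\label{eq:shells}
\end{align}

Suppose that $G$ occurs and (b) fails. We show that $E_n$ occurs for every $n<n_*$. A path in $S_k$ from $z$, stopped on reaching the boundary of $B(z,M)$, is covered by balls of nearby particles. Hence $\cK\not\subseteq B(z,M)$. Also, $\cK$ contains no flooded point, since such a point would be $k$-anchored. So all particles that form $\cK$ are tame.

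None of these particles has speed $V>k^2$. Otherwise it would be fast, and by (T4) and \eqref{eq:close} its ball would contain a flooded point. Each particle of $\cK$ is therefore within $k^3$ of its root.

Since $\cK_n\subseteq\cK$, we obtain $\cK_n\subseteq B(z,3nk^3+k^3+a)$. For $n<n_*$, this implies $\cK_n\neq\cK$. Hence some particle of $\cK$ with root outside $Y_n$ has a ball that meets $\cK_n$. Its root is within $3nk^3+2k^3+2a$ of $z$, and so belongs to $Y_{n+1}$. Thus the particle $w$ in the definition of $E_n$ exists. If $E_w^{\rm near}\cap E_w^{\rm far}$ occurred, then $\zeta(i_0)$ would be a $k$-anchored point of $B(z,2M)$ in the cluster of $z$. This is excluded, so $E_n$ occurs.

By \eqref{eq:shells}, (b) fails with probability at most $3e^{-k}$. Together with the bound for (a), this proves Theorem \ref{thm:local}, with a constant $c$ that does not depend on $\ee$.\qed

\section{Proof of the asymptotics of the other clusters}\label{sec:islands}

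Throughout this section, $h:=(\log t)^{2/3}$ and $T:=\lceil5d\log t\rceil$.

\subsection{Proof of the upper bounds}

For an integer $j\in[h,T]$, a \textit{full ball of age $j$} is a ball of the form $B(X_v(t-j),\sqrt2j-h)$, with $v\in\cN_{t-j}$, that is contained in $S_t$.

\begin{proposition}[every particle is close to an older full ball]\label{prop:older}
Fix $\ee\in(0,1)$. Let $r_*=(\kappa+\ee)\log t$ and $r_j=(r_*-\sqrt2j)_+$. The following holds whp. For every integer $j\in[0,T]$ and every $v\in\cN_{t-j}$, the closed ball of radius $r_j$ around $X_v(t-j)$ meets $I_t$ or a full ball of age larger than $j$.
\end{proposition}

\begin{proof}
By \eqref{eq:maxtail}, whp $R_{t-j}\leq m_{t-j}+\log t$ for all integers $j\leq T$. For $j>d\log t$, this places all particles of $\cN_{t-j}$ in $I_t$. Now fix $j\leq d\log t$, and put $y=r_j+\sqrt2j$ and $n=T-j$. Then $r_*\leq y\leq\sqrt2d\log t$ and $n\geq2y$.

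Let $\beta>0$ be small and $\lambda=\sqrt2+\beta$. The constants in the terms $O(\beta)$ below depend only on $d$. By Lemmas \ref{lem:max} and \ref{lem:count}, the variable
$$W:=\sum_{v\in\cN_{t-T}}e^{\lambda(|X_v(t-T)|-m_{t-T})}$$
is tight. We condition on $\cF_{t-T}$ and may assume that $W\leq\log t$.

A particle $v\in\cN_{t-j}$ that violates the claim has norm at least $g_t-11\log\log t+r_j$. By the many-to-one formula and the triangle inequality, the conditional expected number of such particles is at most
\begin{align}
We^{\lambda(m_{t-T}-g_t+11\log\log t-r_j)}\,e^n\,\E\big[e^{\lambda|B_n|}\,\Pi\big].\label{eq:violators}
\end{align}
Here $B$ is the displacement of the spine. The variable $\Pi$ is the probability, given the spine, that no subtree emitted by it covers a ball of the required kind centered on the spine.

Choose a finite set $\Theta$ of unit vectors such that $\lambda|x|\leq(\lambda+\beta)\max_{\theta\in\Theta}\theta\cdot x$ for all $x$. Under $\E_\theta$, let the spine have drift $(\lambda+\beta)\theta$. Note that $m_{t-T}-g_t=\frac{d-1}{\sqrt2}\log t-\sqrt2T+o(1)$. Girsanov's formula therefore bounds \eqref{eq:violators} by
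\begin{align}
t^{d-1+O(\beta)}e^{-2T-\sqrt2r_j+2n}\max_{\theta\in\Theta}\E_\theta[\Pi]=t^{d-1+O(\beta)}e^{-\sqrt2y}\max_{\theta\in\Theta}\E_\theta[\Pi].\label{eq:tilted}
\end{align}

Under $\E_\theta$, the spine at time $t-j-i$ is at $X_v(t-j)-(\lambda+\beta)i\theta+b_i$, where $b$ is a standard Brownian motion. Let $\sigma$ be the first time at which $|b|$ equals $y':=y-2h-2\beta T$. Outside an event whose probability is smaller than any power of $t$, the spine oscillates by at most $h/3$ in each unit of time. Suppose that this is the case.

Consider a subtree emitted at time $t-j-i$, where $h\leq i\leq(\sigma\wedge n)-1$. By Lemma \ref{lem:cover}(i), with probability at least $1-\beta$ it covers the ball of radius $\sqrt2(j+i)-h/3$ around its birthplace at time $t$. With $i'=\lceil i\rceil$, that ball contains a full ball of age $j+i'$ centered on the spine. The distance from its center to $X_v(t-j)$ is at most
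$$(\sqrt2+2\beta)i'+y'\leq r_j+\sqrt2(j+i')-2h,$$
so it is a ball of the required kind. Subtrees are emitted at rate two. Hence
$$\Pi\leq\exp\big(-2(1-\beta)((\sigma\wedge n)-h-1)\big).$$

Let $\omega=2\sqrt{1-\beta}$. Optional stopping for $\sum_{\theta'\in\Theta}e^{\omega\theta'\cdot b_i-\omega^2i/2}$ gives
$$\E\big[e^{-2(1-\beta)\sigma}\big]\leq\#\Theta\cdot e^{-\omega y'\lambda/(\lambda+\beta)}.$$
Since $n\geq2y$, we obtain $\E_\theta[\Pi]\leq t^{O(\beta)}e^{-2y}$. So \eqref{eq:tilted} is at most
$$t^{d-1+O(\beta)}e^{-(2+\sqrt2)r_*}=t^{-(2+\sqrt2)\ee+O(\beta)}.$$
Choose $\beta$ small and sum over the $O(\log t)$ values of $j$.
\end{proof}

\begin{lemma}[the other clusters are short]\label{lem:short}
For each $\ee>0$, whp every cluster other than $C_t$ has diameter at most $t^\ee$.
\end{lemma}

\begin{proof}
Let $k=(2d/c)\log t$. Conditionally on $\cF_{t-k}$, apply Theorem \ref{thm:local}(b) to all grid points in $B(0,2t)$, with a parameter $\ee'$ such that $2e^{\ee'k}\leq t^\ee$. The total failure probability is $\ll t^{-d}$. Every cluster contains a grid point. So whp each cluster of diameter larger than $t^\ee$ contains a ball of diameter $k\geq2d\log t$. By \eqref{eq:sandwich} and \eqref{eq:fronts}, this ball meets $I_t$.
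\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:islands}]
By Proposition \ref{prop:older}, whp every particle is within $r_*$ of $I_t$ or of a full ball, and every full ball is within $r_*$ of $I_t$ or of an older full ball. Ages are bounded, so each such chain ends at $I_t$. Full balls and $I_t$ are connected subsets of $S_t$. Therefore $\Delta_t\leq r_*+2a$ whp, which is the first upper bound.

For the second, fix $\ee\in(0,1)$ and put $j=\lfloor(\alpha+\ee/4)\log t\rfloor$. Apply Proposition \ref{prop:older} with $\ee/2$ in place of $\ee$. For $i\geq j$ we have $r_i<\sqrt2i-h$, so a full ball of age $i$ \textit{meets} $I_t$ or an older full ball. Consequently, whp
\begin{align}
\text{every full ball of age $j$ is contained in }C_t.\label{eq:fullinC}
\end{align}

We need two further properties, both of which hold whp.

\textit{First property.} Every particle outside $I_t$ at time $t$ has moved by at most $(\log t)^2$ since time $t-j$, and its ancestor at that time has at most $e^j(\log t)^3$ descendants.

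Indeed, by \eqref{eq:gauss}, the expected number of particles violating the first part is at most
$$t^{O(1)}\,\E\big[e^{\sqrt2|B_j|};\,|B_j|>(\log t)^2\big]=o(1).$$
By \eqref{eq:firstmoment}, the expected number of particles of norm at least $g_t-2(\log t)^2$ at time $t-j$ is at most $e^{3(\log t)^2}$. Each has too many descendants with probability $\ll e^{-(\log t)^3}$. This proves the second part.

\textit{Second property.} Let $Q',Q\subseteq B(0,2t)$ be cells with centers $x',x$, and put $\varrho=|x-x'|$. If at least $t^{\ee/6}$ particles located in $Q'$ at time $t-j$ have a descendant in $Q$ at time $t$, then
\begin{align}
\overline B(x',\varrho)\cup B(x',\sqrt2j-h/2)\subseteq S_t.\label{eq:twoballs}
\end{align}

To see this, condition on $\cF_{t-j}$. Let $n$ be the number of particles in $Q'$, which we may assume is at least $t^{\ee/6}$, and let $p=u_{a/10}(j,\varrho)$. Each of these particles has a descendant in $Q$ with probability at most $p$. If $np\leq t^{\ee/7}$, Chernoff's bound shows that the hypothesis holds with probability at most $\exp(-t^{\ee/7})$.

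Suppose that $np>t^{\ee/7}$, and let $z$ be a grid point within $a/20$ of $\overline B(x',\varrho)$. By monotonicity of $u_{a/10}(j,\cdot)$, each of the $n$ particles has a descendant in $B(z,a/2)$ with probability at least $p$. If $z$ is instead within $a/20$ of $B(x',\sqrt2j-h/2)$, this probability is at least $1/2$ by Lemma \ref{lem:gartner}. In both cases, $B(z,a/2)$ is empty with probability at most $\exp(-t^{\ee/7})$. There are polynomially many triples $(Q',Q,z)$, so a union bound proves the property.

Now suppose that a cluster $\cK\neq C_t$ has at least $t^{\alpha+\ee}$ particles. By Lemma \ref{lem:short}, we may assume that its diameter is at most $t^{\ee/(4d)}$. Some cell $Q$ then contains at least $t^{\alpha+\ee/2}$ of its particles, all of which lie outside $I_t$. By the first property, they have at least $t^{\ee/4}(\log t)^{-3}$ distinct ancestors at time $t-j$, located in $O((\log t)^{2d})$ cells. So \eqref{eq:twoballs} holds for some $Q'$. The set on its left side is connected, contains the point $x\in\cK$, and contains a full ball of age $j$. This contradicts \eqref{eq:fullinC}. Hence $N_t\leq t^{\alpha+\ee}$ whp.
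\end{proof}

\subsection{Proof of the lower bounds}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:islands}]
Fix $\ee\in(0,\kappa)$ and put $y=(\kappa-\ee)\log t$. We treat the two bounds together. Take $j=0$ for $\Delta_t$, and $j=(y-3h)/(2\sqrt2)$ for $N_t$. Let $t_0=t-j-y/2$.

On the sphere of radius $g_{t_0}-12\log\log t$, choose deterministic points $x_1,\dots,x_n$ at mutual distances at least $2a$, with $n\gg t^{d-1}$. Write $\theta_i=x_i/|x_i|$. Let $E$ be the event that each $B(x_i,a)$ contains a particle at time $t_0$. By Lemma \ref{lem:cover}(i), $E$ occurs whp. On $E$, select such particles $v_1,\dots,v_n$ in an $\cF_{t_0}$-measurable way. They are distinct.

Call $i$ \textit{successful} if $v_i$ does not branch during $[t_0,t-j]$ and its displacement over this interval is within distance one of $(2+\sqrt2)(y/2)\theta_i$. When $j>0$, we also require three properties of its descendants at time $t$, viewed from its position at time $t-j$:
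\begin{itemize}
\item they all lie in $B(0,\sqrt2j+h)$;
\item their balls cover $B(0,j)$;
\item at least $e^j/\log t$ of them lie in $B(0,j)$.
\end{itemize}
The first two hold whp by Lemmas \ref{lem:max} and \ref{lem:cover}. The third holds whp because $\#\cN_j$ is geometric, while the expected number of particles outside $B(0,j)$ is at most $e^{j/2+o(j)}$.

Given $\cF_{t_0}$, on $E$, the indices are successful independently with a common probability
$$p=t^{o(1)}\exp\Big(-\frac y2\Big(1+\frac{(2+\sqrt2)^2}2\Big)\Big)=t^{o(1)}e^{-(2+\sqrt2)y}.$$
Thus $np\geq t^{(2+\sqrt2)\ee+o(1)}\to\infty$, and whp at least $np/2$ indices are successful.

Consider the deterministic balls
$$D_i:=B\big(x_i+(2+\sqrt2)(y/2)\theta_i,\ y-\sqrt2j-h\big).$$
Their centers have norm $g_t+y-\sqrt2j-O(\log\log t)$, so they lie outside $B(0,g_t+h/2)$. By Lemma \ref{lem:cover}(iii), $D_i$ contains a particle at time $t$ with probability $\ll(\log t)^de^{-h/14}=o(1)$, uniformly in $i$.

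Call $i$ \textit{spoiled} if $D_i$ contains a particle at time $t$ that does not descend from $v_i$. Given $\cF_{t_0}$, this event is independent of the success of $i$. The expected number of indices that are both successful and spoiled, on $E$, is therefore $o(np)$. So whp some index $i$ is successful and not spoiled.

At time $t-j$, this particle $v_i$ is within $a+1$ of the center of $D_i$. If $j=0$, it is at distance at least $y-h-a-1$ from all other particles, and hence $\Delta_t\geq(\kappa-\ee-o(1))\log t$. If $j>0$, the radius of $D_i$ is $\sqrt2j+2h$. The descendants of $v_i$ are then more than $2a$ away from all other particles, and their balls do not contain the origin. At least $e^j/\log t$ of them lie in one cluster. Hence $N_t\geq t^{(\kappa-\ee)/(2\sqrt2)-o(1)}$. Since $\ee$ is arbitrary, the proof is complete.
\end{proof}

\section{Further discussions}\label{sec:discussion}

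We close with two questions that our arguments do not settle.

\textbf{Branching random walks.} For spherically symmetric walks, the results of \cite{BZ} are a natural replacement for Lemma \ref{lem:gartner}, and we expect $R_n-\rho_n$ to remain tight. Our proof of Theorem \ref{thm:local} uses continuity of the paths and the Gaussian form of $\mu$, so it does not apply as written.

\textbf{Finer asymptotics of the longest edge.} The lower bound on $\Delta_t$ is attained by a single isolated particle. By analogy with independent Gaussian points \cite{Pen}, we expect such particles to determine $\Delta_t$ to much higher precision.

\begin{conjecture}
The difference between $\Delta_t$ and the largest nearest-neighbor distance among the particles at time $t$ is tight.
\end{conjecture}

\appendix
\section{Index of frequently used notation}\label{app:notation}

\begin{center}
\begin{tabular}{ll}
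\toprule
$S_t$, $C_t$, $\rho_t$ & Union of the balls, cluster of the origin, and its radius\\
$R_t$, $\Delta_t$, $N_t$ & Largest norm, longest spanning tree edge, largest size of another cluster\\
$g_t$, $m_t$ & The two fronts in \eqref{eq:fronts}\\
$\kappa$, $\alpha$ & $(d-1)/(2+\sqrt2)$ and $\kappa/(2\sqrt2)$\\
$I_t$ & The inner ball $B(0,g_t-11\log\log t)$\\
$u_r(t,\varrho)$ & Probability that a ball of radius $r$ at distance $\varrho$ is occupied at time $t$\\
$n_t(y)$ & Number of particles of norm at least $m_t-y$\\
$\Gamma_{t,\ell}$, $\cD_u$, $\nu$ & Leaders, the configuration seen from $u$, and its limit law\\
$k$-anchored & See the paragraph above Theorem \ref{thm:local}\\
flooded, tame, $i_0$ & See the beginning of Section \ref{sec:local}\\
full ball & See the paragraph above Proposition \ref{prop:older}\\
\bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{ABK} L.-P. Arguin, A. Bovier, and N. Kistler. Genealogy of extremal particles of branching Brownian motion. \textit{Comm. Pure Appl. Math.} 64, 2011.
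\bibitem{BBGMRR} J. Berestycki, \'E. Brunet, C. Graham, L. Mytnik, J.-M. Roquejoffre, and L. Ryzhik. The distance between the two BBM leaders. \textit{Nonlinearity} 35, 2022.
\bibitem{BKLMZ} J. Berestycki, Y. H. Kim, E. Lubetzky, B. Mallein, and O. Zeitouni. The extremal point process of branching Brownian motion in $\R^d$. \textit{Ann. Probab.} 52, 2024.
\bibitem{BZ} J. Blanchet and Z. Zhang. Tightness analysis of first passage times of $d$-dimensional branching random walk. arXiv:2410.02635, 2024.
\bibitem{BD} \'E. Brunet and B. Derrida. A branching random walk seen from the tip. \textit{J. Stat. Phys.} 143, 2011.
\bibitem{Duc} A. Ducrot. On the large time behaviour of the multi-dimensional Fisher--KPP equation with compactly supported initial data. \textit{Nonlinearity} 28, 2015.
\bibitem{Gar} J. G\"artner. Location of wave fronts for the multi-dimensional K-P-P equation and Brownian first exit densities. \textit{Math. Nachr.} 105, 1982.
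\bibitem{Gei} J. Geiger. Elementary new proofs of classical limit theorems for Galton--Watson processes. \textit{J. Appl. Probab.} 36, 1999.
\bibitem{GMR} C. Graham, L. Mytnik, and L. Ryzhik. Persistent anisotropy in multi-dimensional branching Brownian motion. arXiv:2608.20537, 2026.
\bibitem{HR} S. C. Harris and M. I. Roberts. The many-to-few lemma and multiple spines. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53, 2017.
\bibitem{KLZ} Y. H. Kim, E. Lubetzky, and O. Zeitouni. The maximum of branching Brownian motion in $\R^d$. \textit{Ann. Appl. Probab.} 33, 2023.
\bibitem{KZ} Y. H. Kim and O. Zeitouni. The shape of the front of multidimensional branching Brownian motion. arXiv:2401.12431, 2024.
\bibitem{LPP} R. Lyons, R. Pemantle, and Y. Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \textit{Ann. Probab.} 23, 1995.
\bibitem{Mal} B. Mallein. Maximal displacement of $d$-dimensional branching Brownian motion. \textit{Electron. Commun. Probab.} 20, 2015. arXiv:1504.00597.
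\bibitem{Oz} M. \"Oz. On the density of branching Brownian motion in subcritical balls. arXiv:1909.06197, 2019.
\bibitem{Pen} M. D. Penrose. Extremes for the minimal spanning tree on normally distributed points. \textit{Adv. Appl. Probab.} 30, 1998.
\bibitem{Rob} M. I. Roberts. A simple path to asymptotics for the frontier of a branching Brownian motion. \textit{Ann. Probab.} 41, 2013.
\bibitem{RRR} J.-M. Roquejoffre, L. Rossi, and V. Roussier-Michon. Sharp large time behaviour in $N$-dimensional Fisher--KPP equations. \textit{Discrete Contin. Dyn. Syst.} 39, 2019.
\bibitem{SBM} R. Stasi\'nski, J. Berestycki, and B. Mallein. Derivative martingale of the branching Brownian motion in dimension $d\geq1$. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57, 2021.
\end{thebibliography}

\end{document}
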